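\documentclass[letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calD}{\mathscr{D}}
\newcommand{\bsL}{{\mathcal{L}}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\newcommand{\divL}{\diver_{\bsL^*}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[Continuous solvability of divergence-type equations]{A short proof of the continuous solvability of divergence-type equations associated to elliptic systems}
\author{Claude}
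\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\{L_1,\dots,L_n\}$ be an elliptic system of smooth complex vector fields. L.~Moonens and T.~Picon characterized, locally, the distributions $F$ for which the equation
$$L_1^*v_1+\dots+L_n^*v_n=F$$
has a continuous solution. We give a short proof of their theorem, based on a telescoping series of mollifications and on one integration by parts against a weight. The fields need not be linearly independent, and the case $n=1$ is included.
\end{abstract}

\maketitle

\section{Introduction}

J.~Bourgain and H.~Brezis \cite{BB} proved that the equation
\begin{equation}\label{eq.div}
\diver v=F
\end{equation}
has a continuous solution on the torus $\mathbb{T}^N$ whenever $F\in L^N$ has mean zero. T.~De~Pauw and W.~Pfeffer \cite{DP} then found all the distributions $F$ on $\R^N$ for which \eqref{eq.div} has a continuous solution. They are those that satisfy, on each compact set and for each $\epsilon>0$, an estimate of the form $|F(\varphi)|\leq\theta\|\varphi\|_1+\epsilon\|\nabla\varphi\|_1$.

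The same question can be asked for a system $\bsL=\{L_1,\dots,L_n\}$ of vector fields
$$
L_j=\sum_{k=1}^N c_{jk}\,\partial_k,\qquad c_{jk}\in C^\infty(\Omega,\bbC),
$$
on an open set $\Omega\subseteq\R^N$. The associated gradient and divergence are
$$
\nabla_\bsL u:=(L_1u,\dots,L_nu),\qquad
\divL v:=\sum_{j=1}^nL_j^*v_j=-\sum_{j,k}\partial_k(\bar c_{jk}v_j),
$$
and the equation becomes
\begin{equation}\label{eq.main}
\divL v=F.
\end{equation}
The system is \emph{elliptic} if, at each point of $\Omega$, no nonzero real covector annihilates all the $L_j$. Given an open set $U\subseteq\Omega$, a distribution $F\in\calD'(U)$ is an \emph{$\bsL$-charge in $U$} if for each $\epsilon>0$ and each compact set $K\subset U$ there is $\theta>0$ such that:
\begin{equation}\label{eq.charge}
|F(\varphi)|\leq\theta\|\varphi\|_1+\epsilon\|\nabla_\bsL\varphi\|_1\qquad\text{for all }\varphi\in\calD_K(U).
\end{equation}

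We shall prove the following theorem. For $n\geq2$ linearly independent fields, it is due to L.~Moonens and T.~Picon \cite[Theorem~1.2]{MP1}.

\begin{Theorem}\label{mainthm}
Let $\bsL$ be elliptic. Each $x_0\in\Omega$ is the center of an open ball $U\subseteq\Omega$ such that, for every $F\in\calD'(U)$, equation \eqref{eq.main} has a solution $v\in C(U,\bbC^n)$ if and only if $F$ is an $\bsL$-charge in $U$.
\end{Theorem}

The proof in \cite{MP1} follows the duality scheme of \cite{DP}. It identifies the dual of the Fr\'echet space of $\bsL$-charges with a space of functions of bounded $\bsL$-variation, and then applies the closed range theorem. It also relies on the $L^1$ Sobolev--Gagliardo--Nirenberg inequality of J.~Hounie and T.~Picon \cite{HP} and on a compactness theorem in fractional Sobolev spaces. That scheme was extended to elliptic and canceling operators in \cite{MP2}. For global solvability of \eqref{eq.main} in critical Sobolev spaces, see the recent preprint \cite{BMPR}.

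None of these tools is used here. We fix $p>N$ and prove two independent facts:
\begin{enumerate}
\item[(a)] on a small ball $U$, every $g\in L^p_\loc(U)$ is the divergence of a continuous field;
\item[(b)] every $\bsL$-charge is the divergence of a continuous field, up to an error in $L^p_\loc$.
\end{enumerate}
Fact (b) does not require ellipticity. Since the error it leaves is better than $L^N$, no critical estimate is needed in (a). Apart from the Hahn--Banach and Riesz theorems, the only result we quote in the proof is the textbook interior regularity of scalar elliptic equations.

The devices we combine have well-known sources. Decompositions like (b) were obtained for the usual divergence, with an $L^1_\loc$ error, in \cite[Theorem~6.2]{DP}, and for the exterior derivative in \cite{DMP}, where charges are smoothed by convolution. Summing a series of approximate solutions to obtain a continuous one is an idea found in \cite{BB}, and Littlewood--Paley decompositions of fractional charges appear in \cite{B}. The commutator bound in (b) is that of K.~O.~Friedrichs \cite{F}. The proof of (a) adapts L.~H\"ormander's weighted $L^2$ method for $\bar\partial$ \cite{H}, including the use of a convex function to absorb the growth of the data.

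Section~\ref{sec.ell} contains the proof of (a), and Section~\ref{sec.ch} that of (b). Theorem~\ref{mainthm} is deduced in Section~\ref{sec.proof}.

\medskip
\textbf{Notations.} We write $\calD_K(U)$ for the complex test functions on $U$ supported in $K$, and $\bar L_j$ for the field with coefficients $\bar c_{jk}$. We set $\|\nabla_\bsL\varphi\|_1:=\sum_j\|L_j\varphi\|_1$ and $\|w\|_\infty:=\max_j\|w_j\|_\infty$. A function $f\in L^1_\loc$ is identified with the distribution $\varphi\mapsto\int\bar f\varphi$, and operations on distributions extend those on functions. Thus \eqref{eq.main} means, as in \cite{MP1}, that $F(\varphi)=\int_U\bar v\cdot\nabla_\bsL\varphi$ for all $\varphi\in\calD(U)$, where $a\cdot b:=\sum_ja_jb_j$.

\section{Ellipticity and solvability for $L^p_\loc$ data}\label{sec.ell}

In this section $\bsL$ is elliptic. We take $x_0=0$ and fix a closed ball $B_0=\bar B(0,r_0)\subset\Omega$. By compactness there is $\lambda>0$ such that:
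\begin{equation}\label{eq.ell}
\sum_j\Big|\sum_kc_{jk}(x)\xi_k\Big|^2\geq\lambda|\xi|^2\qquad\text{for }x\in B_0,\ \xi\in\R^N.
\end{equation}
Apply this to the gradients of the real and imaginary parts of a smooth function $\varphi$. The parallelogram identity gives, on $B_0$:
\begin{equation}\label{eq.grad}
2\lambda|\nabla\varphi|^2\leq\sum_j\big(|L_j\varphi|^2+|\bar L_j\varphi|^2\big).
\end{equation}

\subsection{A weighted inequality}
Theorem~\ref{mainthm} puts no restriction on the growth of $F$ near $\partial U$. We therefore need a Poincar\'e inequality with weights that may grow arbitrarily fast.

\begin{Lemma}\label{lem.weight}
There exist a ball $U=B(0,r)\subset B_0$ and $\tau>0$ with the following property. If $h:[0,r^2)\to\R$ is smooth, with $h'\geq\tau$ and $h''\geq0$, and if $\psi(x):=h(|x|^2)$, then:
\begin{equation}\label{eq.weight}
\int_U|\varphi|^2e^\psi\leq\sum_j\int_U|L_j\varphi|^2e^\psi\qquad\text{for all }\varphi\in\calD(U).
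\end{equation}
\end{Lemma}

\begin{proof}
Let $r\leq r_0$, and assume for now only that $h',h''\geq0$. The constants $C$ and $C_0$ below depend on the coefficients of $\bsL$ on $B_0$, but not on $r$, $h$ or $\varphi$. We evaluate $h'$ and $h''$ at $|x|^2$ and put $\rho:=1+rh'$, so that $|\nabla\psi|\leq2\rho$.

The formal adjoint of $L_j$ in $L^2(U,e^\psi dx)$ is
$$
M_j=-\bar L_j-b_j,\qquad\text{where }b_j:=\bar L_j\psi+\sum_k\partial_k\bar c_{jk},\quad |b_j|\leq C\rho.
$$
We have $M_jL_j-L_jM_j=(L_jb_j)+[L_j,\bar L_j]$. Denoting by $T$ the vector field $\sum_j[L_j,\bar L_j]$, we hence get:
\begin{equation}\label{eq.id}
\sum_j\int_U\big(|L_j\varphi|^2-|M_j\varphi|^2\big)e^\psi
=\re\int_U\Big(|\varphi|^2\sum_jL_jb_j+\bar\varphi\,T\varphi\Big)e^\psi.
\end{equation}
Since $\partial_k\partial_l\psi=2h'\delta_{kl}+4h''x_kx_l$, inequality \eqref{eq.ell} gives:
$$
\re\sum_jL_jb_j\geq\sum_{j,k,l}c_{jk}\bar c_{jl}\,\partial_k\partial_l\psi-C\rho\geq2\lambda h'-C\rho.
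$$
On the other hand, \eqref{eq.grad} and the identity $\bar L_j\varphi=-M_j\varphi-b_j\varphi$ give:
\begin{align*}
|\bar\varphi\,T\varphi|\leq C|\varphi|\,|\nabla\varphi|
&\leq C|\varphi|\sum_j\big(|L_j\varphi|+|M_j\varphi|\big)+C\rho|\varphi|^2\\
&\leq\sum_j\big(|L_j\varphi|^2+|M_j\varphi|^2\big)+C\rho|\varphi|^2.
\end{align*}
When both bounds are inserted in \eqref{eq.id}, the terms $|M_j\varphi|^2$ cancel, and there remains:
$$
2\sum_j\int_U|L_j\varphi|^2e^\psi\geq\int_U\big[(2\lambda-C_0r)h'-C_0\big]|\varphi|^2e^\psi.
$$
It suffices to take $r:=\min\{r_0,\lambda/C_0\}$ and $\tau:=(C_0+2)/\lambda$.
\end{proof}

\subsection{Solving the equation}
We use interior regularity in the following form. Let $P$ be a scalar elliptic operator of order two with smooth complex coefficients on $U$, and let $N<p<\infty$. Then, for $u\in\calD'(U)$:
\begin{equation}\label{eq.reg}
Pu\in L^p_\loc(U)\quad\Longrightarrow\quad u\in W^{2,p}_\loc(U)\subset C^1(U).
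\end{equation}
See for instance \cite[Chapters~III and~XI]{T}; the last inclusion is Morrey's.

\begin{Proposition}\label{prop.Lp}
Let $U$ be the ball of Lemma~\ref{lem.weight} and let $p>N$ be finite, with $p\geq2$. For every $g\in L^p_\loc(U)$ there is $v\in C(U,\bbC^n)$ such that $\divL v=g$.
\end{Proposition}

\begin{proof}
We first choose a weight for which $\int_U|g|^2e^{-\psi}<\infty$. Fix a sequence $0<t_1<t_2<\cdots$ tending to $r^2$ and let
$$
h(t):=\tau t+\sum_{m\geq1}(t/t_m)^{\nu_m},
$$
where the $\nu_m\geq m$ are integers. This power series converges for $|t|<r^2$ and has nonnegative coefficients, so Lemma~\ref{lem.weight} applies to $\psi(x)=h(|x|^2)$. On the shell $A_m:=\{t_{m+1}\leq|x|^2<t_{m+2}\}$ we have $\psi\geq(t_{m+1}/t_m)^{\nu_m}$. Taking each $\nu_m$ large enough thus ensures $\int_{A_m}|g|^2e^{-\psi}\leq2^{-m}$, which gives the required weight.

Let $H$ be the closure of $\{\nabla_\bsL\varphi:\varphi\in\calD(U)\}$ in $L^2(U,e^\psi dx)^n$. By \eqref{eq.weight}, if $(\nabla_\bsL\varphi_m)$ converges in $H$, then $(\varphi_m)$ converges in $L^2(U,e^\psi dx)$. Every element of $H$ is therefore of the form $\nabla_\bsL u$ with $u\in L^2_\loc(U)$.

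By \eqref{eq.weight} and the Cauchy--Schwarz inequality, the map $\nabla_\bsL\varphi\mapsto\int_U\bar g\varphi$ is well defined and extends to a bounded linear form on $H$. The Riesz theorem yields $\nabla_\bsL u\in H$ such that:
$$
\int_U\bar g\varphi=\int_Ue^\psi\,\overline{\nabla_\bsL u}\cdot\nabla_\bsL\varphi\qquad\text{for all }\varphi\in\calD(U).
$$
This says that $\divL(e^\psi\nabla_\bsL u)=g$. The operator on the left has smooth coefficients, and it is elliptic because its principal symbol is $e^\psi\sum_j|\sum_kc_{jk}\xi_k|^2$. By \eqref{eq.reg} we have $u\in C^1(U)$, and we take $v:=e^\psi\nabla_\bsL u$.
\end{proof}

\section{$\bsL$-charges and their decomposition}\label{sec.ch}

In this section $U$ is any open subset of $\Omega$, and $\bsL$ need not be elliptic.

\subsection{Two elementary lemmas}
Fix open sets $W\subset\subset V\subset\subset U$ and let $d:=\dist(W,\R^N\setminus V)$. Fix also a nonnegative $\eta\in\calD(B(0,1))$ with $\int\eta=1$, and let $\eta_\delta(x):=\delta^{-N}\eta(x/\delta)$.

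\begin{Lemma}\label{lem.HB}
Let $F$ be an $\bsL$-charge in $U$ and let $\epsilon>0$. There exist $f\in L^\infty(V)$ and $w\in L^\infty(V,\bbC^n)$ such that $\|w\|_\infty\leq\epsilon$ and $F=f+\divL w$ in $V$.
\end{Lemma}

\begin{proof}
Take $\theta$ as in \eqref{eq.charge} for $K=\bar V$, and give $L^1(V)^{1+n}$ the norm $\theta\|u_0\|_1+\epsilon\sum_{j\geq1}\|u_j\|_1$. The linear form $(\varphi,\nabla_\bsL\varphi)\mapsto F(\varphi)$, defined for $\varphi\in\calD(V)$, has norm at most $1$. By the Hahn--Banach theorem and $L^1$--$L^\infty$ duality, we can write $F(\varphi)=\int_V(\bar f\varphi+\bar w\cdot\nabla_\bsL\varphi)$ with $\|f\|_\infty\leq\theta$ and $\|w\|_\infty\leq\epsilon$.
\end{proof}

\begin{Lemma}\label{lem.comm}
For $0<\delta<d$ and $w\in L^\infty(V,\bbC^n)$, define on $W$:
$$
R_\delta w:=\eta_\delta*(\divL w)-\divL(\eta_\delta*w).
$$
Then $\|R_\delta w\|_{L^\infty(W)}\leq C\|w\|_\infty$, with $C$ independent of $\delta$ and $w$.
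\end{Lemma}

\begin{proof}
At $x\in W$, the function $-R_\delta w$ is the sum over $j$ and $k$ of the following terms, where $a:=\bar c_{jk}$:
$$
\int(\partial_k\eta_\delta)(x-y)\,[a(y)-a(x)]\,w_j(y)\,dy-\partial_ka(x)\,(\eta_\delta*w_j)(x).
$$
In the integral we have $|a(y)-a(x)|\leq\delta\sup_V|\nabla a|$, while $\|\partial_k\eta_\delta\|_1=\delta^{-1}\|\partial_k\eta\|_1$. Each term is thus at most $(\|\partial_k\eta\|_1+1)\sup_V|\nabla a|\,\|w\|_\infty$ in modulus.
\end{proof}

\subsection{From bounded to continuous fields}
We now write $F$ as a telescoping series of its mollifications, and use a different decomposition from Lemma~\ref{lem.HB} in each term. The constant $\theta$ may grow arbitrarily fast as $\epsilon\to0$, but this affects only the choice of the scales.

\begin{Proposition}\label{prop.dec}
Let $F$ be an $\bsL$-charge in $U$ and let $1\leq p<\infty$. There exist $v\in C(U,\bbC^n)$ and $g\in L^p_\loc(U)$ such that $F=\divL v+g$.
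\end{Proposition}

\begin{proof}
We first obtain such a decomposition on $W$, where $W\subset\subset V\subset\subset U$ are as above. For each $m\geq1$, Lemma~\ref{lem.HB} gives:
$$
F=f_m+\divL w_m\quad\text{in }V,\qquad f_m\in L^\infty(V),\qquad\|w_m\|_\infty\leq2^{-m}.
$$
Choose $d>\delta_1>\delta_2>\cdots$ tending to $0$, such that $\|\eta_\delta*f_m-f_m\|_{L^p(W)}\leq2^{-m}$ whenever $0<\delta\leq\delta_m$. Denote by $S_m$ the convolution with $\eta_{\delta_m}$. On $W$ we then have:
$$
(S_{m+1}-S_m)F=\divL v_m+g_m,
$$
where
$$
v_m:=(S_{m+1}-S_m)w_m,\qquad
g_m:=(S_{m+1}-S_m)f_m+(R_{\delta_{m+1}}-R_{\delta_m})w_m.
$$
The field $v_m$ is smooth on $W$ and satisfies $\|v_m\|_\infty\leq2^{1-m}$. By the choice of $\delta_m$ and Lemma~\ref{lem.comm}, we also have $\|g_m\|_{L^p(W)}\leq2^{1-m}(1+C|W|^{1/p})$. Hence $\sum_mv_m$ converges uniformly to a continuous field, and $\sum_mg_m$ converges in $L^p(W)$. Since $S_mF\to F$ in $\calD'(W)$, summation gives:
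$$
F=\divL\Big(\sum_{m\geq1}v_m\Big)+\Big(S_1F+\sum_{m\geq1}g_m\Big)\quad\text{in }W.
$$
As $S_1F$ is smooth on $W$, this is the desired decomposition there.

To pass to $U$, take a locally finite partition of unity $(\chi_\alpha)\subset\calD(U)$, with real values. For each $\alpha$, write $F=\divL v^\alpha+g^\alpha$ as above on an open set $W_\alpha\subset\subset U$ containing $\supp\chi_\alpha$. The Leibniz rule gives:
$$
\chi_\alpha F=\divL(\chi_\alpha v^\alpha)+\Big(\chi_\alpha g^\alpha+\sum_j(\bar L_j\chi_\alpha)v^\alpha_j\Big).
$$
The field $\chi_\alpha v^\alpha$ is continuous, the last parenthesis belongs to $L^p(U)$, and both are supported in $\supp\chi_\alpha$. Summing over $\alpha$ ends the proof.
\end{proof}

\section{Proof of Theorem~\ref{mainthm}}\label{sec.proof}

Let $U$ be the ball centered at $x_0$ given by Lemma~\ref{lem.weight}, and let $p:=N+1$.

Assume that $F$ is an $\bsL$-charge in $U$. By Proposition~\ref{prop.dec} we have $F=\divL v'+g$, with $v'$ continuous and $g\in L^p_\loc(U)$. By Proposition~\ref{prop.Lp} we have $g=\divL v''$, with $v''$ continuous. Then $v:=v'+v''$ is a continuous solution of \eqref{eq.main} in $U$.

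The converse is the usual approximation argument. Assume that $F=\divL v$ with $v\in C(U,\bbC^n)$. Given $\epsilon>0$ and a compact set $K\subset U$, choose $w\in\calD(U,\bbC^n)$ such that $|v-w|\leq\epsilon$ on $K$. For $\varphi\in\calD_K(U)$ we get:
$$
|F(\varphi)|=\Big|\int_U\varphi\,\overline{\divL w}+\int_U(\bar v-\bar w)\cdot\nabla_\bsL\varphi\Big|
\leq\|\divL w\|_\infty\|\varphi\|_1+\epsilon\|\nabla_\bsL\varphi\|_1,
$$
which is \eqref{eq.charge}. \qed

\begin{Remark}
We used neither linear independence nor the inequality $n\geq2$. Theorem~\ref{mainthm} thus covers a single elliptic vector field in the plane, such as $\partial/\partial\bar z$. Such a field is not canceling, so it lies outside the scope of both \cite{MP1} and \cite{MP2}.
\end{Remark}

\begin{Remark}
The ball $U$ is needed only in Proposition~\ref{prop.Lp}. If one is willing to quote two deeper classical theorems instead of Lemma~\ref{lem.weight}, one can take $U=\Omega$ in Theorem~\ref{mainthm}.

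Indeed, the operator $\Delta_\bsL:=\divL\nabla_\bsL$ is elliptic and formally self-adjoint, with real principal part. By N.~Aronszajn's theorem \cite{A}, a solution of $\Delta_\bsL u=0$ on a connected open set vanishes identically if it vanishes near one point. By B.~Malgrange's theorem \cite[Chapter~III]{M}, an elliptic operator on $\Omega$ whose adjoint has this property maps $C^\infty(\Omega)$ onto itself. Given $g\in L^p_\loc(\Omega)$ with $N<p<\infty$, a properly supported parametrix provides $u_0$ such that $\Delta_\bsL u_0-g$ is smooth. Hence $\Delta_\bsL u=g$ has a solution on $\Omega$, and $\nabla_\bsL u$ is continuous by \eqref{eq.reg}. One concludes with Proposition~\ref{prop.dec} as before.

We have not been able to compare this global statement with the full text of \cite{BMPR}, and we claim no priority for it.
\end{Remark}

\begin{thebibliography}{99}

\bibitem{A} N.~Aronszajn, \emph{A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order}, J. Math. Pures Appl. (9) \textbf{36} (1957), 235--249.

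\bibitem{B} P.~Bouafia, \emph{Fractional currents and Young geometric integration}, arXiv:2503.09298.

\bibitem{BB} J.~Bourgain and H.~Brezis, \emph{On the equation $\diver Y=f$ and application to control of phases}, J. Amer. Math. Soc. \textbf{16} (2003), 393--426.

\bibitem{BMPR} P.~Bousquet, L.~Moonens, T.~Picon and E.~Russ, \emph{Global solvability in critical Sobolev spaces for divergence-type equations associated with elliptic systems of vector fields}, arXiv:2611.07904.

\bibitem{DMP} T.~De~Pauw, L.~Moonens and W.~F.~Pfeffer, \emph{Charges in middle dimensions}, J. Math. Pures Appl. (9) \textbf{92} (2009), 86--112.

\bibitem{DP} T.~De~Pauw and W.~F.~Pfeffer, \emph{Distributions for which $\diver v=F$ has a continuous solution}, Comm. Pure Appl. Math. \textbf{61} (2008), 230--260.

\bibitem{F} K.~O.~Friedrichs, \emph{The identity of weak and strong extensions of differential operators}, Trans. Amer. Math. Soc. \textbf{55} (1944), 132--151.

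\bibitem{H} L.~H\"ormander, \emph{$L^2$ estimates and existence theorems for the $\bar\partial$ operator}, Acta Math. \textbf{113} (1965), 89--152.

\bibitem{HP} J.~Hounie and T.~Picon, \emph{Local Gagliardo--Nirenberg estimates for elliptic systems of vector fields}, Math. Res. Lett. \textbf{18} (2011), 791--804.

\bibitem{M} B.~Malgrange, \emph{Existence et approximation des solutions des \'equations aux d\'eriv\'ees partielles et des \'equations de convolution}, Ann. Inst. Fourier \textbf{6} (1956), 271--355.

\bibitem{MP1} L.~Moonens and T.~Picon, \emph{Continuous solutions for divergence-type equations associated to elliptic systems of complex vector fields}, arXiv:1701.02889.

\bibitem{MP2} L.~Moonens and T.~Picon, \emph{On local continuous solvability of equations associated to elliptic and canceling linear differential operators}, arXiv:2004.07899.

\bibitem{T} M.~E.~Taylor, \emph{Pseudodifferential Operators}, Princeton Mathematical Series 34, Princeton University Press, 1981.

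\end{thebibliography}

\end{document}
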